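\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}\ }
\renewenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}

\title{On algebraic closure in Borel fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

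\begin{document}

\begin{abstract}
We show that in every characteristic there is a Borel field with no
Borel embedding into an algebraically closed Borel field. The
obstruction comes from roots of unity, and it can encode Borel systems
of linear equations over a finite field. We deduce that having a Borel
algebraic closure is a $\Sig$-complete property. We also show that
ZF+DC, if consistent, does not prove that every field with underlying
set $\rr$ has an algebraic closure.
\end{abstract}

\maketitle

\section{Introduction}

A Borel field is a field whose underlying set is a standard Borel space
and whose operations are Borel maps. Familiar fields such as $\rr$,
$\qq_p$ and $\mathbb{C}(t)$ are Borel, and so are their algebraic
closures. By Rabin \cite{Rabin}, every computable field has a computable
algebraic closure. The corresponding question for Borel fields is
whether each of them has a Borel embedding into an algebraically closed
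Borel field; see the survey of Montalb\'an and Nies \cite{MN}. To our
knowledge it has remained open.

We answer it negatively, in every characteristic
(Corollary~\ref{answer}). More precisely, let $S$ be a locally countable
Borel system of linear equations over $\ff_p$ which has a solution. We
construct a Borel field $K_S$ which has a Borel algebraic closure if and
only if $S$ has a Borel solution (Theorem~\ref{main}). As an abstract
field, $K_S$ is just a field of rational functions. In \S\ref{complexity}
we deduce that the existence of a Borel algebraic closure is a
$\Sig$-complete property, so that no countable list of counterexamples
accounts for all the others.

Two earlier negative results are close to ours. Hjorth and Nies
\cite{HN} found a complete Borel theory, in an uncountable language, with
no Borel model. L\"auchli \cite{Lauchli} found a field with no algebraic
closure in a model of set theory with atoms. In \S\ref{logic} we obtain a
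strongly minimal example of the first kind. We also obtain an example of
the second kind in a model of ZF+DC, where the field is Borel and its
elements are the real numbers.

The method shares its use of Kummer theory with Beyarslan and Hrushovski \cite{BH}. To exclude a
symmetry $\tau$ of order $p$ in a quasi-finite field, they pass to the
algebraic closure, where the $p$'th power map is onto and $\tau$ commutes
with a generator $\sigma$ of the Galois group. The errors made in
extracting roots are roots of unity, and $\sigma$ fixes too few of these.
We work in the group of Borel maps from a probability space
$X$ to the multiplicative group of a supposed algebraic closure. The
$p$'th power map is again onto. The part of $\sigma$ is played by an
ergodic action of $\SL_3(\zz)$ on $X$, commuting with a transformation of
order $p$; the only roots of unity it fixes are the constant ones.
Property (T) then turns the errors into a numerical invariant.

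\section{Borel Fields}

All proofs are carried out in ZFC. We refer to \cite{Kechris} for
descriptive set theory. Our main tool from it is the Lusin--Novikov
theorem: a countable-to-one Borel map between standard Borel spaces has a
Borel image, and a Borel right inverse on that image. Recall also that a
map with Borel graph is Borel. Every standard Borel space is tacitly
equipped with a Borel linear order.

A \emph{Borel algebraic closure} of a Borel field $K$ is a Borel field
$\Omega$, with a Borel embedding $K\to\Omega$ making it an algebraic
closure of $K$.

\begin{lemma}\label{relative}
If $K$ has a Borel embedding into an algebraically closed Borel field
$\Omega$, then $K$ has a Borel algebraic closure.
\end{lemma}

\begin{proof}
Multiplication of pairs of nonconstant monic polynomials over $K$ is
finite-to-one. Hence the set of monic irreducible polynomials is Borel.
Consider the Borel set of pairs $(f,\beta)$, where $f$ is such a
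polynomial and $\beta\in\Omega$ is a root of $f$. It projects injectively
onto the relative algebraic closure of $K$ in $\Omega$, which is
therefore Borel.
\end{proof}

Throughout the paper $p$ is a prime, and $k$ is a finite or countable
field containing a primitive $p$'th root of unity $\zeta$. For instance
$k$ may be any prime field of characteristic $\neq 2$, with $p=2$; or
$k=\ff_4$, with $p=3$.

\begin{lemma}\label{universal}
For any standard Borel space $I$ there are an algebraically closed Borel
field $C\supseteq k$ and a Borel family $(t_i)_{i\in I}$ in $C$ which is
algebraically independent over $k$.
\end{lemma}

\begin{proof}
Extend the $t$-adic absolute value of $k(t)$ to an algebraic closure, and
let $C$ be the completion. This is an algebraically closed field, and a
Polish space without isolated points. There are countably many nonzero
polynomials over $k$, and their zero sets are nowhere dense. By
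Mycielski's theorem \cite[19.1]{Kechris}, $C$ contains an algebraically
independent Cantor set. Now take a Borel injection of $I$ into that set.
\end{proof}

The next lemma is loosely analogous to the homological lemma
\cite[Lemma 2]{BH}. Let
\[
\Lambda=\SL_3(\zz)\times\zz/p\zz ,
\]
and let $\chi:\Lambda\to\ff_p$ be the second projection. Let
$X\subseteq 2^\Lambda$ be the Borel set of points with trivial stabilizer
under the shift. It has measure one for the usual product measure $\mu$.
Every infinite subgroup of $\Lambda$ acts ergodically on $(X,\mu)$.

The group $\Lambda$ has Kazhdan's property (T), see \cite{BHV}. Thus there
are a finite generating set $Q$ and an $\epsilon>0$ as follows: if a
unitary representation of $\Lambda$ has a unit vector moved less than
$\epsilon$ by each $g\in Q$, then it has a nonzero invariant vector.

A \emph{cocycle} is a measurable map $f:\Lambda\times X\to\ff_p$ with
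\[
f(gh,x)=f(g,hx)+f(h,x)
\]
almost everywhere. The cocycles, modulo null sets, form an $\ff_p$-vector
space $Z^1$. It contains $\chi$, viewed as independent of $x$. It also
contains the subspace $B^1$ of coboundaries
$\partial\theta(g,x)=\theta(gx)-\theta(x)$, for measurable
$\theta:X\to\ff_p$. That property (T) makes $B^1$ open in $Z^1$ is
classical (cf.\ \cite{Schmidt}, \cite{Zimmer}); we repeat the short
argument.

\begin{lemma}\label{invariant}
There is a linear map $\lambda:Z^1\to\ff_p$ with the following
properties.
\begin{enumerate}
\item[(i)] $\lambda$ vanishes on $B^1$, and $\lambda(\chi)=1$.
\item[(ii)] Let $Y$ be a standard Borel space, and let $f_y$ $(y\in Y)$
be cocycles such that $f_y(g,x)$ is a Borel function of $(g,x,y)$. Then
$y\mapsto\lambda(f_y)$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $Z^1$ the separable, translation invariant metric
\[
\dist(f,f')=\max_{g\in Q}\ \mu\{x: f(g,x)\neq f'(g,x)\}.
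\]
Suppose $\dist(f,0)<\epsilon^2/4$. Put $\omega=e^{2\pi i/p}$, and define a
unitary representation on $L^2(X)$ by
$(g\cdot\xi)(gx)=\omega^{f(g,x)}\xi(x)$. Each $g\in Q$ moves the constant
function $1$ less than $\epsilon$. So there is $\xi\neq0$ with
$\xi(gx)=\omega^{f(g,x)}\xi(x)$ for all $g$, almost everywhere. The
function $\xi^p$ is invariant, hence a nonzero constant, and we may assume
that it is $1$. Then $\xi=\omega^\theta$ for some measurable $\theta$, and
$f=\partial\theta$.

Next, $\chi\notin B^1$. Indeed if $\chi=\partial\theta$, then $\theta$ is
invariant under $\SL_3(\zz)$, hence constant, and this gives $\chi=0$. So
we can choose a linear map $\lambda$ satisfying (i).

For (ii), fix a dense sequence $(f^n)$ in $Z^1$. The distances
$\dist(f_y,f^n)$ are Borel functions of $y$ \cite[17.25]{Kechris}. By the
first paragraph, $\lambda(f_y)=\lambda(f^n)$ for the least $n$ with
$\dist(f_y,f^n)<\epsilon^2/4$.
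\end{proof}

\subsection{Notation: monomials, twisted Borel structures}

For a standard Borel space $I$, let $\zz^{(I)}$ be the free abelian group
on $I$. It is a standard Borel space, an element being coded by the
increasing list of its support and the list of its coefficients. With $C$
and $t_i$ as in Lemma~\ref{universal}, write $t^n=\prod_i t_i^{n(i)}$ for
$n\in\zz^{(I)}$.

Suppose that $I$ carries a Borel equivalence relation with countable
classes. Let $J$ be another standard Borel space, and let
$m:J\to\zz^{(I)}$ be a countable-to-one Borel map such that each
$m(\gamma)$ is nonzero and supported in a single class. Extend $m$
additively to $\zz^{(J)}$, and let $M$ be the image of this extension.
Functions $\phi:J\to\ff_p$ are extended additively as well. Call $\phi$
\emph{admissible} if its restriction to $\ker m\subseteq\zz^{(J)}$ is
Borel. We do not ask that $\phi$ itself be Borel.

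The following construction is a commutative analogue of the twisting by a
2-cocycle in Feldman and Moore \cite{FM}.

\begin{proposition}\label{twist}
Let $\phi$ be admissible. The field $K=k(t^n:n\in M)$ is purely
transcendental over $k$, and has a structure of Borel field such that:
\begin{enumerate}
\item[(i)] the map $\gamma\mapsto\zeta^{\phi(\gamma)}t^{m(\gamma)}$ from
$J$ to $K$ is Borel;
\item[(ii)] if $\phi':J\to\ff_p$ is Borel and agrees with $\phi$ on
$\ker m$, then there is a Borel $k$-embedding $K\to C$ taking each
$\zeta^{\phi(\gamma)}t^{m(\gamma)}$ to
$\zeta^{\phi'(\gamma)}t^{m(\gamma)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Borel set of those $z\in\zz^{(J)}$ such that, for each
$\gamma$ in the support of $z$, the class supporting $m(\gamma)$ meets the
support of $m(z)$. This set is mapped onto $M$, since the terms of an
arbitrary $z$ which belong to other classes contribute zero to $m(z)$. On
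this set $m$ is countable-to-one, since each class supports $m(\gamma)$
for only countably many $\gamma$. So $M$ is Borel, and there is a Borel map
$n\mapsto z_n$ from $M$ to this set with $m(z_n)=n$. Note that $z_0=0$.

The elements $u_n=\zeta^{\phi(z_n)}t^n$ form a $k$-basis of the ring
$R=k[t^n:n\in M]$. We have
\begin{equation}\label{structure}
\begin{split}
u_nu_{n'}&=\zeta^{\phi(z_n+z_{n'}-z_{n+n'})}\,u_{n+n'},\\
\zeta^{\phi(\gamma)}t^{m(\gamma)}&=
\zeta^{\phi(\gamma-z_{m(\gamma)})}\,u_{m(\gamma)} .
\end{split}
\end{equation}
On the right hand sides, $\phi$ is evaluated only on $\ker m$. Code the
elements of $R$ by their coordinates in the basis $(u_n)$. Then $R$ is a
standard Borel space, and by \eqref{structure} the ring operations and the
map in (i) are Borel.

It remains to pass to fractions. The group $M$ is free abelian, being a
subgroup of $\zz^{(I)}$. So $R$ is a ring of Laurent polynomials over $k$.
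In particular $K$ is purely transcendental, $R$ is factorial, and the units
of $R$ are the nonzero scalar multiples of the $u_n$. Order $M$
lexicographically; this is a Borel group ordering. Every element of $K$ is
then uniquely $F/G$, where $F,G\in R$ are coprime and the leading term of
$G$ is $u_0=1$. Call such a pair \emph{reduced}.

We check that the set of reduced pairs is Borel. For $G\neq0$, the elements
$F,G$ are coprime if and only if multiplication by $F$ is injective on
$R/GR$. Let $R_0$ be the span of the $u_n$ with $n$ in the subgroup
generated by the supports of $F$ and $G$. As $R$ is a free $R_0$-module, we
may replace $R$ by $R_0$ in this criterion. But $R_0$ is enumerated by
countably many Borel functions of $(F,G)$, so the criterion is Borel.

Identify $K$ with the set of reduced pairs. Clearing denominators shows
that addition and multiplication have Borel graphs. This proves (i).

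For (ii), map $R$ to $C$ linearly by $u_n\mapsto\zeta^{\phi'(z_n)}t^n$. This
map is Borel and injective. By \eqref{structure} it is a ring homomorphism
with the required values. Extend it to fractions.
\end{proof}

\section{Linear Systems and Roots of Unity}

We now attach a field to a system of linear equations, and prove the main
theorem.

\begin{definition}
A \emph{Borel system} $S$ consists of standard Borel spaces $Y$ and $E$,
and Borel maps $e\mapsto\ell_e\in\zz^{(Y)}\setminus\{0\}$ and
$e\mapsto c_e\in\ff_p$ on $E$. A \emph{solution} is any function
$s:Y\to\ff_p$ with
\[
\sum_y\ell_e(y)s(y)=c_e\qquad(e\in E).
\]
The system is \emph{locally countable} if each $y$ lies in the support of
$\ell_e$ for only countably many $e$.
\end{definition}

Let $S$ be a locally countable Borel system, and let $s$ be a solution, not
necessarily Borel. Put $I=X\times Y$. Let $K_S$ be the field generated over
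$k$ by the elements
\begin{align*}
a(x,y)&=t_{x,y}^{\,p},\\
b(g,x,y)&=\zeta^{\chi(g)s(y)}\;t_{gx,y}/t_{x,y},\\
d(x,e)&=\prod_y t_{x,y}^{\,\ell_e(y)},
\end{align*}
where $x\in X$, $y\in Y$, $g\in\Lambda$ and $e\in E$.

This fits the setting of Proposition~\ref{twist}. The relation of occurring
in a common equation generates an equivalence relation on $Y$ with countable
classes, which is Borel by Lusin--Novikov. On $I$ we take its product with
the orbit relation of $\Lambda$. Let $J$ be the disjoint union of the index
sets of the three families, omitting the elements $b(1,x,y)=1$. Let
$m(\gamma)$ be the exponent of $t$ in the generator indexed by $\gamma$. It is
nonzero since $\Lambda$ acts freely, and $m$ is countable-to-one. Finally let
$\phi_s$ be $\chi(g)s(y)$ on the second family, and $0$ on the other two.

\begin{lemma}\label{admissible}
The restriction of $\phi_s$ to $\ker m$ is Borel, and does not depend on the
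solution $s$.
\end{lemma}

\begin{proof}
Let $\psi:X\to\ff_p$ satisfy $\psi(gx)=\psi(x)+\chi(g)$. Since the action is
free such functions exist, with arbitrary values at one chosen point of each
orbit. Consider the homomorphism $\zz^{(I)}\to\ff_p$ taking $(x,y)$ to
$\psi(x)s(y)$. On the exponents $m(\gamma)$ of the three families its values
are respectively
\[
0,\qquad \chi(g)s(y),\qquad \psi(x)c_e .
\]
For $z\in\ker m$, evaluating it at $m(z)=0$ gives
\[
\phi_s(z)=-\sum_{(x,e)}z(x,e)\,\psi(x)\,c_e .
\]
The right side does not involve $s$. The left side does not involve $\psi$,
so we may adapt $\psi$ to $z$. Let $X_z$ be the finite set of points $x$
occurring in the sum. In each orbit meeting $X_z$, let $\psi$ vanish at the
least point of $X_z$ in that orbit. Then $\psi|X_z$ is a Borel function of
$z$, and hence so is $\phi_s(z)$.
\end{proof}

Thus Proposition~\ref{twist} makes $K_S$ a Borel field, in which $a,b,d$ are
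Borel maps. They satisfy the following identities, in which $s$ no longer
appears:
\begin{gather}
b(g,x,y)^p=\frac{a(gx,y)}{a(x,y)},\qquad
d(x,e)^p=\prod_y a(x,y)^{\ell_e(y)},\label{powers}\\
b(gh,x,y)=b(g,hx,y)\,b(h,x,y),\label{cocycle}\\
\prod_y b(g,x,y)^{\ell_e(y)}=\zeta^{\chi(g)c_e}\,
\frac{d(gx,e)}{d(x,e)}.\label{commutator}
\end{gather}

\begin{theorem}\label{main}
Let $S$ be a locally countable Borel system which has a solution. The
following are equivalent.
\begin{enumerate}
\item[(i)] $S$ has a Borel solution.
\item[(ii)] $K_S$ has a Borel algebraic closure.
\item[(iii)] $K_S$ has a Borel embedding into a Borel field $\Omega$ in
which every element of $K_S$ has a $p$'th root.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $s'$ is a Borel solution. Then $\phi_{s'}$ is Borel, and agrees with
$\phi_s$ on $\ker m$ by Lemma~\ref{admissible}. By
Proposition~\ref{twist}(ii), $K_S$ has a Borel embedding into $C$. So (ii)
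holds by Lemma~\ref{relative}. Clearly (ii) implies (iii).

Assume (iii), and view $K_S$ as a subfield of $\Omega$. The $p$'th power map
of $\Omega$ is finite-to-one, so there is a Borel map
$r:X\times Y\to\Omega$ with $r(x,y)^p=a(x,y)$. By \eqref{powers} there are
unique $f_y(g,x)$ and $\theta_e(x)$ in $\ff_p$ such that
\begin{equation}\label{errors}
\begin{split}
b(g,x,y)&=\zeta^{f_y(g,x)}\,\frac{r(gx,y)}{r(x,y)},\\
d(x,e)&=\zeta^{\theta_e(x)}\prod_y r(x,y)^{\ell_e(y)} .
\end{split}
\end{equation}
They are Borel functions of all their arguments. By \eqref{cocycle}, each
$f_y$ is a cocycle. Substitute \eqref{errors} in \eqref{commutator}. The
factors $r$ cancel, and we are left with
\begin{equation}\label{linear}
\sum_y\ell_e(y)f_y=c_e\,\chi+\partial\theta_e .
\end{equation}
Applying the map $\lambda$ of Lemma~\ref{invariant}, we get
$\sum_y\ell_e(y)\lambda(f_y)=c_e$ for every $e\in E$. So
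$y\mapsto\lambda(f_y)$ is a solution of $S$, and it is Borel by
Lemma~\ref{invariant}(ii).
\end{proof}

Let $\alpha=\sqrt2$. Let $S_0$ be the system with $Y=E=\rr/\zz$ and
equations
\[
s(y+\alpha)-s(y)=1\qquad(y\in\rr/\zz).
\]
It has a solution, since it can be solved on each orbit of the rotation
separately. But no measurable function satisfies it almost everywhere. Such
a function would be invariant under the ergodic rotation by $p\alpha$, hence
almost everywhere constant. Write $K_0=K_{S_0}$.

\begin{corollary}\label{answer}
In every characteristic there is a Borel field with no Borel embedding into
an algebraically closed Borel field.
\end{corollary}

\begin{proof}
Choose $k$ and $p$ for the given characteristic, and apply
Theorem~\ref{main} to $K_0$.
\end{proof}

For $k=\qq$ and $p=2$, the field $K_0$ is abstractly isomorphic to a subfield
of $\rr$. Still, no Borel extension contains square roots of all its elements.

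Uniqueness fails as well, for a simpler reason.

\begin{proposition}
There is a Borel field $K\supseteq k$ with two Borel algebraic closures
which are not Borel isomorphic over $K$.
\end{proposition}

\begin{proof}
Take $I=\rr/\zz$, with the orbit relation of the rotation. Apply
Proposition~\ref{twist} to the monomials $t_y^p$ and $t_{y+\alpha}/t_y$, with
$\phi=0$. Let $\phi'$ be $0$ on the first family and $1$ on the second. Then
$\phi'=s\circ m$ for any solution $s$ of $S_0$, so $\phi'$ vanishes on
$\ker m$. Hence $\phi$ and $\phi'$ give two Borel embeddings $K\to C$, and by
Lemma~\ref{relative} two Borel algebraic closures inside $C$. An isomorphism
from the first to the second fixes $t_y^p$ and multiplies $t_{y+\alpha}/t_y$
by $\zeta$. So it takes $t_y$ to $\zeta^{s'(y)}t_y$, where $s'$ solves $S_0$.
It cannot be Borel.
\end{proof}

\begin{Remark}\rm
Neither phenomenon occurs for quasi-finite Borel fields. More generally,
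suppose that an algebraic closure of the Borel field $K$ has countable
dimension over $K$. Coordinates in a basis make it a Borel field. Every
$K$-linear map from it to a Borel extension of $K$ is Borel, so the Borel
algebraic closure is unique.
\end{Remark}

\section{Algebraic Closure and Trees}\label{complexity}

Here we determine the complexity of having a Borel algebraic closure.
Greb\'{\i}k and Vidny\'anszky \cite{GV} proved that Borel solvability of
linear systems over a finite field is $\Sig$-complete. We need this for a
Borel family of locally countable systems, all of which have solutions, so we
include a proof. The use of non-dominating sets and the diagonal argument
follow Todor\v{c}evi\'c and Vidny\'anszky \cite{TV}; see also \cite{AK}.

Let $\NN=\nn^\nn$, and let $[\nn]^\nn$ be the space of infinite subsets of
$\nn$. Enumerate $A\in[\nn]^\nn$ as $A(0)<A(1)<\cdots$, and put
$\delta_iA=A\setminus\{A(i)\}$. For a Borel set $\BB\subseteq[\nn]^\nn$
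closed under $\delta_0$ and $\delta_1$, let $S(\BB)$ be the system
\[
s_0(A)-s_0(\delta_0A)+s_1(A)-s_1(\delta_1A)=1\qquad(A\in\BB),
\]
in the unknowns $s_0(A),s_1(A)$ for $A\in\BB$. It is locally countable.

Given $w\in\NN$, cut $\nn$ into consecutive intervals of lengths
$w(0)+1$, $w(1)+1,\ldots$ Let $\DD_w$ consist of the sets $A$ which have at
least two points in infinitely many of these intervals.

\begin{lemma}\label{shift}
The system $S([\nn]^\nn)$ has a solution, but no Borel solution. The system
$S(\DD_w)$ has a solution which is Borel as a function of $(w,A)$.
\end{lemma}

\begin{proof}
Suppose $s_0,s_1$ are Borel. By the Galvin--Prikry theorem
\cite[19.11]{Kechris}, both are constant on the infinite subsets of some
infinite $A$. The equation at $A$ then reads $0=1$.

Now fix $w$. For $A\in\DD_w$, let $\nu(A)$ be the number of points of $A$ in
the first interval that it meets, and let $A^+$ be the rest of $A$. Define
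integers
\[
s_0(A)=\min\{n:\nu(\delta_0^nA)=2\},\qquad
s_1(A)=\begin{cases}2+s_0(A^+)&\text{if }\nu(A)\geq2,\\
0&\text{if }\nu(A)=1.\end{cases}
\]
If $\nu(A)\neq2$, then $s_0(A)=s_0(\delta_0A)+1$ and
$s_1(A)=s_1(\delta_1A)$. If $\nu(A)=2$, then $s_0(A)=0$,
$s_0(\delta_0A)=1+s_0(A^+)$ and $s_1(\delta_1A)=0$. In both cases the equation
holds in $\zz$, and we reduce it modulo $p$.

Finally, each class of $[\nn]^\nn$ modulo finite differences lies in some
$\DD_w$. Choosing one $w$ for each class gives a solution of
$S([\nn]^\nn)$.
\end{proof}

Trees are nonempty, and are trees on $\nn$ unless stated otherwise. A branch
means an infinite branch. For a tree $R$, let $\BB(R)$ be the set of
$A\in[\nn]^\nn$ such that for every $j$ the tree
\[
\{\sigma\in R:\ \sigma(n)\leq A(n+j)\text{ for all }n<|\sigma|\}
\]
is finite. This condition is Borel in $(R,A)$. As
$(\delta_iA)(n)\leq A(n+1)$, the set $\BB(R)$ is closed under $\delta_0$ and
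$\delta_1$.

\begin{lemma}\label{branch}
If $R$ has no branch, then $\BB(R)=[\nn]^\nn$. If $w$ is a branch of $R$,
then $\BB(R)\subseteq\DD_w$.
\end{lemma}

\begin{proof}
The first statement is K\"onig's lemma. For the second, let $A\notin\DD_w$.
There is $j$ such that for every $n$, the first $n+1$ intervals contain at
most $n+j$ points of $A$. Then $A(n+j)>w(n)$ for every $n$, so
$A\notin\BB(R)$.
\end{proof}

By a \emph{Borel family} of subfields of a Borel field $K$ we mean a Borel
subset of $\NN\times K$ whose sections $K_v$ are subfields.

\begin{theorem}\label{complete}
A set $P\subseteq\NN$ is $\Sig$ if and only if there is a Borel family
$(K_v)$ of subfields of a Borel field $K\supseteq k$ such that
\[
P=\{v: K_v\text{ has a Borel algebraic closure}\}.
\]
\end{theorem}

\begin{proof}
We use the standard coding of Borel sets \cite[35.5]{Kechris}: the codes
form a coanalytic set, on which membership in the coded set is given both by
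an analytic and by a coanalytic relation. An algebraically closed Borel field
has a Borel function choosing a root of each nonconstant monic polynomial.
So by Lemma~\ref{relative}, $K_v$ has a Borel algebraic closure if and only
if there exist codes for a field with all its operations, for such a
function, and for an embedding of $K_v$. The requirements on the codes are
coanalytic, so the displayed set is $\Sig$.

Conversely let $P$ be $\Sig$. There is a tree $T$ on $\nn^3$ such that
$v\in P$ if and only if, for some $u\in\NN$, the section
\[
T_{v,u}=\{\sigma:(v|n,\,u|n,\,\sigma)\in T,\text{ where }n=|\sigma|\}
\]
has no branch. For $v\in\NN$ and a tree $U$, consider the pairs $(u,h)$, where
$u\in\NN$, the map $h:\nn^{<\nn}\to\nn^{<\nn}$ preserves length and inclusion,
and $h(T_{v,u})\subseteq U$. Code these pairs by elements of $\NN$. Each
requirement involves only finitely many values of $u$ and $h$. So the pairs
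are the branches of a tree $R(v,U)$ which is a Borel function of $(v,U)$.

Next we diagonalize. Let $\eta\mapsto U^\eta$ be a Borel map from $\NN$ onto
the trees on $\nn^4$, and let $U_{\eta,v,q}$ be the section of $U^\eta$ at
$(\eta,v,q)\in\NN^3$. Let $H$ be the set of $(\eta,v,q)$ such that $q$ codes
the graph of a Borel map $G_q:\NN\times[\nn]^\nn\to\ff_p^2$, and the
restriction of $G_q(q,\cdot)$ solves
\[
S\bigl(\BB(R(v,U_{\eta,v,q}))\bigr).
\]
The set $H$ is coanalytic. Hence there is a tree on $\nn^4$ whose section at a
triple has no branch exactly when the triple lies in $H$. Fix $\eta$ such that
$U^\eta$ is this tree, and write
\[
U_{v,q}=U_{\eta,v,q},\qquad R_{v,q}=R(v,U_{v,q}),\qquad
S_{v,q}=S(\BB(R_{v,q})).
\]
We have arranged that
\begin{equation}\label{diagonal}
U_{v,q}\text{ has no branch}\iff
q\text{ is a code and }G_q(q,\cdot)\text{ solves }S_{v,q}.
\end{equation}
Let $S_v$ be the disjoint union of the $S_{v,q}$ over $q\in\NN$, and let $S$ be
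the disjoint union of the $S_v$. These are locally countable Borel systems, and
they have solutions by Lemma~\ref{shift}.

\claim{1} Every $R_{v,q}$ has a branch.

If $U_{v,q}$ has a branch, take any $u$ and let $h$ map every sequence to an
initial segment of that branch. If not, $S_{v,q}$ has a Borel solution by
\eqref{diagonal}. Then $R_{v,q}$ has a branch by Lemmas \ref{shift} and
\ref{branch}.

\claim{2} If $v\notin P$, then $S_v$ has no Borel solution.

Every $T_{v,u}$ has a branch. By Claim 1, so does every $U_{v,q}$. A Borel
solution of $S_v$, extended by zero, would be $G_q$ for some $q$. This $q$
contradicts \eqref{diagonal}.

\claim{3} If $v\in P$, then $S_v$ has a Borel solution.

Let $\rho_U(\sigma)$ be the rank of a node $\sigma$ of a tree $U$, with value
$\infty$ if $\sigma$ lies on a branch. The rank of a tree is the rank of its
root. For each countable ordinal $\beta$, the condition
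``$\sigma\in U$ and $\rho_U(\sigma)\geq\beta$'' is Borel, by induction on
$\beta$. Choose $u$ such that $T'=T_{v,u}$ has the least possible rank; this
rank is countable. By Claim 1, every $U_{v,q}$ has rank at least that of $T'$.

Define $h_q$ recursively, starting with $h_q(\emptyset)=\emptyset$. If
$\sigma^\frown n\in T'$, send it to the least immediate successor of
$h_q(\sigma)$ in $U_{v,q}$ whose rank is at least
$\rho_{T'}(\sigma^\frown n)$. Otherwise send it to $h_q(\sigma)^\frown0$. Then
$(u,h_q)$ gives a branch $w_q$ of $R_{v,q}$, and $q\mapsto w_q$ is Borel. By
Lemma~\ref{branch}, $\BB(R_{v,q})\subseteq\DD_{w_q}$. So Lemma~\ref{shift}
provides a Borel solution of $S_v$.

\medskip
Finally let $K=K_S$. Let $K_v$ be the set of reduced pairs involving only
those $t_{x,y}$ for which $y$ is an unknown of $S_v$. This is a Borel family.
Each class of $X\times Y$ lies over a single $v$, so the construction in
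Proposition~\ref{twist} for $S$ restricts to the construction for $S_v$. That
is, $K_v=K_{S_v}$. The theorem follows from Claims 2 and 3 and
Theorem~\ref{main}.
\end{proof}

\begin{corollary}
There is no countable list of Borel fields such that a Borel field $K$ lacks a
Borel algebraic closure exactly when some field on the list has a Borel
embedding into $K$.
\end{corollary}

\begin{proof}
For a Borel family $(K_v)$, the existence of such an embedding into $K_v$ is a
$\Sig$ property of $v$. By Theorem~\ref{complete} the complement of every
$\Sig$ set would be $\Sig$, which is false.
\end{proof}

\section{Logical Consequences}\label{logic}

The obstruction for $K_0$ survives the removal of null sets. In this section
$Y=\rr/\zz$, with Lebesgue measure, and $\Lambda\times\zz$ acts on
$X\times Y$ by $(g,n)(x,y)=(gx,\,y+n\alpha)$.

\begin{lemma}\label{measurable}
There are no measurable functions $f:\Lambda\times X\times Y\to\ff_p$ and
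$\theta:X\times Y\to\ff_p$ such that, for all $g,h\in\Lambda$ and almost all
$(x,y)$,
\begin{gather*}
f(gh,x,y)=f(g,hx,y)+f(h,x,y),\\
f(g,x,y+\alpha)-f(g,x,y)=\chi(g)+\theta(gx,y)-\theta(x,y).
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $f$ and $\theta$ are Borel. By Fubini's theorem there is a
conull Borel set of $y$, invariant under the rotation, for which the
identities hold for almost all $x$. On this set
$y\mapsto\lambda(f(\cdot,\cdot,y))$ is Borel and satisfies the equations of
$S_0$, by Lemma~\ref{invariant}. We saw that this is impossible.
\end{proof}

In \cite{HN} and \cite{MN}, a Borel structure may also be presented as a
quotient by a Borel equivalence relation. Allowing this for the extension does
not change the answer. Call a field extension $\Omega$ of a Borel field $K$
\emph{analytically presented} if there are a standard Borel space $W$ and a
surjection $\pi:W\to\Omega$ such that the following sets are analytic: the
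preimages in $W^3$ of the graphs of addition and multiplication, and
$\{(u,w)\in K\times W:\pi(w)=u\}$.

\begin{theorem}\label{analytic}
No analytically presented extension of $K_0$ is algebraically closed.
\end{theorem}

\begin{proof}
Suppose $\Omega$ is one. The set of $(x,y,w)$ with $\pi(w)^p=a(x,y)$ is
analytic and projects onto $X\times Y$. By the Jankov--von Neumann theorem
\cite[18.1]{Kechris}, it contains the graph of a measurable function
$w(x,y)$. This function is Borel on some conull Borel set, which we may take
to be invariant under $\Lambda\times\zz$. There put $r(x,y)=\pi(w(x,y))$, and
define $f$ and $\theta$ by \eqref{errors}. Their level sets are analytic, hence
measurable. By \eqref{cocycle} and \eqref{linear}, they contradict
Lemma~\ref{measurable}.
\end{proof}

\begin{Remark}\rm
Consider the theory of algebraically closed fields together with the diagram
of $K_0$. It is complete and strongly minimal. By quantifier elimination it is
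a Borel set of sentences. By Theorem~\ref{analytic} it has no Borel model with
a Borel interpretation of the constants, even modulo a Borel equivalence
relation. So the failure of the completeness theorem found in \cite{HN} occurs
already for algebraically closed fields.
\end{Remark}

The Boolean prime ideal theorem suffices for the existence of algebraic
closures \cite{Ban}. Dependent choice does not, even for Borel fields.

\begin{theorem}\label{zf}
If {\rm ZF} is consistent, then so is {\rm ZF+DC} together with the statement
that some Borel field with underlying set $\rr$ has no algebraic closure.
\end{theorem}

\begin{proof}
Start with a model of ZFC, and transport $K_0$ to $\rr$ by a Borel isomorphism.
Force with the measure algebra of $2^{\omega_1}$, and let $N$ be $L(\rr)$ of
the extension. Then $N$ satisfies ZF+DC. By Shoenfield absoluteness, the Borel
codes for $K_0$ and for $a,b,d$ still define a field and maps satisfying
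\eqref{powers}--\eqref{commutator}. These belong to $N$.

Suppose that this field has an algebraic closure $\Omega$ in $N$. Then $\Omega$,
with the embedding, is definable in $N$ from ordinals and one real. We use three
standard facts about this forcing \cite{Kunen}. Each real lies in the extension
by countably many coordinates. Over that intermediate model, the rest of the
forcing is again the measure algebra of $2^{\omega_1}$. Every statement with
parameters from the ground model is decided by the trivial condition.

We may therefore assume that the real parameter lies in the ground model, and
that the definition is forced to give an algebraic closure. We may also replace
the forcing by the isomorphic measure algebra of
\[
W=X\times Y\times2^{\omega_1}.
\]
Let $\Lambda\times\zz$ act on $W$ through the first two factors. If
$w=(x,y,v)$ is generic, then so is each of its translates. They all give the
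same extension, hence the same $N$ and the same $\Omega$.

Choose a name forced to denote a $p$'th root in $\Omega$ of $a(x,y)$, where
$x,y$ are the first two coordinates of the generic point. Let $r(w)$ be its value
at a generic $w$. Write $w^+=(x,y+\alpha,v)$, and define $f(g,w)$ and $\theta(w)$
in $\ff_p$ by
\[
b(g,x,y)=\zeta^{f(g,w)}\,\frac{r(gw)}{r(w)},\qquad
d(x,y)=\zeta^{\theta(w)}\,\frac{r(w^+)}{r(w)} .
\]
A name for an element of $\ff_p$ is given by a measurable function on $W$ in the
ground model, depending on countably many coordinates. So we may regard $f$ and
$\theta$ as such functions. Since $(gw)^+=g(w^+)$, identities \eqref{cocycle} and
\eqref{commutator} give
\begin{gather*}
f(gh,w)=f(g,hw)+f(h,w),\\
f(g,w^+)-f(g,w)=\chi(g)+\theta(gw)-\theta(w).
\end{gather*}
These equalities are forced, so they hold almost everywhere on $W$. By Fubini's
theorem we can fix $v$ so that they hold for almost all $(x,y)$. This contradicts
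Lemma~\ref{measurable} in the ground model.
\end{proof}

Two questions remain. Our construction gives a Borel structure on $K_S$, but no
field topology.

\begin{question}
Does every Polish topological field have a Borel algebraic closure?
\end{question}

Also, all the obstructions found here lie in abelian extensions of exponent $p$.

\begin{question}
Suppose a Borel field has no nontrivial abelian extension. Must it have a Borel
algebraic closure?
\end{question}

\end{document}
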